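# A short proof of the Feng–Fraser theorems on typical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Fraser determined the Assouad spectrum and the Assouad dimension of the graph of a Baire typical function in the little space of a concave modulus of continuity. We prove both theorems, for all spectrum parameters at once, with a single perturbation: make the function constant near 0 and add one sine wave. An independent appendix answers their two questions about the big Hölder space in the negative.

## 1. The theorem

Throughout, $\omega:[0,1]\to[0,\infty)$ is a concave modulus of continuity: it is concave, non-decreasing, positive on $(0,1]$, and $\omega(t)\to\omega(0)=0$ as $t\to0$. For $f:[0,1]\to\mathbb R$ put
$$
[f]_{\omega,\delta}=\sup_{0<|x-y|\le\delta}\frac{|f(x)-f(y)|}{\omega(|x-y|)},\qquad [f]_\omega=[f]_{\omega,1},\qquad \|f\|_\omega=\|f\|_\infty+[f]_\omega .
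$$
The Banach space $C^\omega$ consists of the functions with $[f]_\omega<\infty$. The *little space* $c^\omega$ is the closed subspace of functions with $[f]_{\omega,\delta}\to0$ as $\delta\to0$. A property is *typical* if it holds on a countable intersection of dense open sets.

Set
$$
L=\lim_{t\to0}\frac{\omega(t)}t,\qquad \eta=\liminf_{t\to0}\frac{\log\omega(t)}{\log t}.
$$
By concavity $\omega(t)/t$ is non-increasing, so $L\in(0,\infty]$ exists and $\omega(1)t\le\omega(t)\le Lt$. Hence $0\le\eta\le1$, and $\eta<1$ forces $L=\infty$.

Let $G_f$ be the graph of $f$. All squares below are axis-parallel. For $0<r<R\le1$, let $N_f(R,r)$ be the least $N$ such that, for every $p\in G_f$, the set $G_f\cap(p+[-R,R]^2)$ can be covered by $N$ closed squares of side $r$. The *Assouad dimension* and *Assouad spectrum* of the graph are
$$
\dim_{\rm A}G_f=\inf\Big\{\beta:\ \sup_{0<r<R\le1}\frac{N_f(R,r)}{(R/r)^\beta}<\infty\Big\},
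$$
$$
\dim_{\rm A}^\theta G_f=\limsup_{r\to0}\frac{\log N_f(r^\theta,r)}{(1-\theta)\log(1/r)}\qquad(0<\theta<1).
$$
These are standard equivalent forms of the definitions in [6]; see [7, 8]. Using balls or packings changes the counts by bounded factors, and large scales are irrelevant for a bounded set.

Define
$$
s(\theta)=1+\frac{1-\max\{\theta,\eta\}}{1-\theta}=
\begin{cases}2-\dfrac{\eta-\theta}{1-\theta},&\theta\le\eta,\\[2mm] 2,&\theta>\eta.\end{cases}
$$

**Theorem.** *Let $\omega$ be any concave modulus of continuity.*

*(a) Every $f\in C^\omega$ satisfies $1\le\dim_{\rm A}^\theta G_f\le s(\theta)$ for all $\theta\in(0,1)$. In particular, if $\eta=1$, the spectrum is identically $1$.*

*(b) If $L<\infty$, then $C^\omega$ is the set of Lipschitz functions, and $\dim_{\rm A}G_f=1$ for every $f\in C^\omega$.*

*(c) If $L=\infty$, and in particular if $\eta<1$, then a typical $f\in c^\omega$ satisfies*
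$$
\dim_{\rm A}^\theta G_f=s(\theta)\ \text{ for all }\theta\in(0,1),\qquad\text{and}\qquad \dim_{\rm A}G_f=2 .
$$

This contains both main theorems of Feng and Fraser [6, Theorems 2.3 and 2.5]. Letting $\theta\to1$ gives their Corollary 2.4 on the quasi-Assouad dimension. They define $\eta$ as a limit. We use the lower limit because the limit need not exist (Appendix A).

### Previous work

Chrontsios-Garitsis and Tyson [3] proved the upper bound in (a) for $\omega(t)=t^\alpha$ and showed by example that it is sharp. The extension to other moduli and the results on typical functions are due to Feng and Fraser [6]. Later papers [2, 5, 11] treat particular functions or classes of functions. I know of no proof of the typical results other than that of [6].

That proof constructs, for each $\theta<\eta$, a dense set of functions with extremal spectrum at $\theta$. It replaces a given function by zigzags and connecting segments on infinitely many disjoint intervals. Case analyses then bound the norm of the change and show that the result lies in $c^\omega$. A second such construction handles the Assouad dimension, and two further lemmas show that the extremal sets are $G_\delta$. Finally, continuity of the spectrum and a result of Fraser and Yu are used to reach $\theta\ge\eta$ and to treat all $\theta$ simultaneously.

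### What is new

The contribution is the proof of (c). We never construct a function of extremal dimension. We ask only that the graph meet every grid square in one thin rectangle. This condition is plainly open, and the single formula (3) below achieves it. Neither the rectangle nor the formula depends on $\theta$, so one residual set gives the whole spectrum and the Assouad dimension.

Both infinite constructions, their case analyses and both $G_\delta$ lemmas are therefore unnecessary. We use no theorem about the Assouad spectrum, and no approximation by smooth or Lipschitz functions.

The underlying devices are old. Adding a small, fast oscillation is the classical way to show that typical continuous functions are nowhere differentiable [1; 10, Chapter 11]. Filling a rectangle with oscillations is also the geometric idea of [6]. Parts (a) and (b) follow from the usual column count, as in [3, 6].

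## 2. Proof of the theorem

### Parts (a) and (b)

Let $f\in C^\omega$. There is a constant $C$, depending only on $f$ and $\omega$, such that
$$
\frac Rr\ \le\ N_f(R,r)\ \le\ C\,\frac Rr\cdot\frac{\min\{R,\omega(r)\}}r\qquad(0<r<R\le1).\tag{1}
$$

For the lower bound, consider the distance from $(0,f(0))$ in the maximum norm. It takes every value in $[0,R]$ on the connected set $G_f$, and varies by at most $r$ on a square of side $r$.

For the upper bound, cut $p+[-R,R]^2$ into at most $3R/r$ columns of width at most $r$. The part of the graph in each column is covered by at most $1+\min\{2R,[f]_\omega\,\omega(r)\}/r$ squares of side $r$. The term $1$ is absorbed into the constant because $R/r\ge1$ and $\omega(r)/r\ge\omega(1)$.

For each $\varepsilon>0$ we have $\omega(r)\le r^{\eta-\varepsilon}$ for all small $r$. So (1) with $R=r^\theta$ gives (a). If $L<\infty$, then $\omega(1)t\le\omega(t)\le Lt$ identifies $C^\omega$ with the Lipschitz functions, and (1) gives $R/r\le N_f(R,r)\le CL\,R/r$. This proves (b).

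### Part (c)

Since $L=\infty$, we can choose $0<r_k\le e^{-k}$ with $\omega(r_k)\ge k^2r_k$ and $\log\omega(r_k)/\log r_k\to\eta$. Put $h_k=\omega(r_k)/k$. As $\log k=o(|\log r_k|)$,
$$
h_k\ge kr_k\qquad\text{and}\qquad h_k=r_k^{\,\eta+o(1)}.\tag{2}
$$

**Step 1: an open condition.** A *$k$-cell* is an open square
$$
(ir_k,(i+1)r_k)\times(jr_k,(j+1)r_k),\qquad i,j\in\mathbb Z,
$$
contained in the rectangle $[0,1/k]\times[0,h_k]$. Let
$$
U_k=\{f\in c^\omega:\ \text{the graph of } f-f(0)\text{ meets every $k$-cell}\}.
$$
There are finitely many $k$-cells, each is open, and $f\mapsto f(x)-f(0)$ is continuous for each $x$. So $U_k$ is open.

**Step 2: a typical function lies in infinitely many $U_k$.** Given $f\in c^\omega$, define
$$
f_k(x)=f(\max\{x,1/k\})+h_k\sin(2\pi x/r_k),\qquad x\in[0,1].\tag{3}
$$
The first term lies in $c^\omega$ because $x\mapsto\max\{x,1/k\}$ does not increase distances. The second lies in $c^\omega$ because it is Lipschitz and $L=\infty$. On $[0,1/k]$ we have $f_k(x)-f_k(0)=h_k\sin(2\pi x/r_k)$, and this wave takes every value in $[0,h_k]$ on each interval $(ir_k,(i+1)r_k)$. Thus $f_k\in U_k$.

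To see that $f_k\to f$, write $f_k-f=v_k-u_k$, where
$$
u_k(x)=f(\min\{x,1/k\})-f(1/k),\qquad v_k(x)=h_k\sin(2\pi x/r_k).
$$
The map $x\mapsto\min\{x,1/k\}$ does not increase distances and has range $[0,1/k]$. Hence $[u_k]_\omega\le[f]_{\omega,1/k}$. For $t=|x-y|$,
$$
|v_k(x)-v_k(y)|\le\frac{2\pi}k\,\omega(r_k)\min\{t/r_k,1\}\le\frac{2\pi}k\,\omega(t),
$$
by concavity of $\omega$ if $t\le r_k$ and by monotonicity otherwise. Both $u_k$ and $v_k$ have a zero, so their sup norms are at most $\omega(1)$ times their seminorms. Therefore
$$
\|f_k-f\|_\omega\le(1+\omega(1))\Big([f]_{\omega,1/k}+\frac{2\pi}k\Big)\longrightarrow0 .
$$
It follows that the open set $\bigcup_{k\ge n}U_k$ is dense for every $n$. So a typical $f$ lies in infinitely many $U_k$.

**Step 3: counting cells.** Fix such an $f$, and let $k\to\infty$ through the indices with $f\in U_k$. For $r_k<R\le1/k$, the square $[0,R]^2$ contains $\lfloor R/r_k\rfloor\lfloor\min\{R,h_k\}/r_k\rfloor$ of the $k$-cells, and the graph of $f-f(0)$ meets them all. A closed square of side $r_k$ meets at most four $k$-cells. Since $\lfloor a\rfloor\ge a/2$ for $a\ge1$,
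$$
N_f(R,r_k)\ \ge\ \frac1{16}\cdot\frac R{r_k}\cdot\frac{\min\{R,h_k\}}{r_k}.\tag{4}
$$
Because $r_k\le e^{-k}$, both of the following choices of $R$ are admissible for large $k$.

- Take $R=r_k^\theta$, for any $\theta\in(0,1)$. By (2) and (4),
$$
N_f(r_k^\theta,r_k)\ge r_k^{\,\theta+\max\{\theta,\eta\}-2+o(1)}=r_k^{-(1-\theta)s(\theta)+o(1)}.
$$
So $\dim_{\rm A}^\theta G_f\ge s(\theta)$, and equality holds by (a).

- Take $R=kr_k$. By (2) and (4), $N_f(kr_k,r_k)\ge k^2/16$. So $\dim_{\rm A}G_f\ge2$, and equality holds by (1).

This completes the proof of the theorem. ∎

---

The two appendices are not used in the proof above.

## Appendix A. Why $\eta$ is a lower limit

Lemma 2.2 of [6] asserts that $\log\omega(t)/\log t$ converges as $t\to0$ for every concave modulus. Here is a counterexample.

Let $\omega$ agree with $\sqrt t$ at $0$, at $1$ and at the points $t_n=2^{-4^n}$, $n\ge0$, and be affine between consecutive points. Then $\omega$ is a concave modulus, and the ratio equals $1/2$ at each $t_n$. With $a=t_n$,
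$$
\omega(t)=\frac{t+a^{5/2}}{a^{1/2}+a^2}\qquad(a^4\le t\le a).
$$
At $t=a^{5/2}$ this gives $\omega(t)\le2a^2=2t^{4/5}$, so the upper limit of the ratio is at least $4/5$.

Our theorem covers such moduli, and gives the statements of [6] whenever the limit exists.

## Appendix B. The little space is needed

Feng and Fraser ask whether their typical results also hold in $C^\omega$ [6, Questions 2.6 and 2.7]. Both answers are negative.

**Proposition.** *Let $\omega(t)=t^\alpha$ with $0<\alpha<1$. For all $f$ in a dense open subset of $C^\omega$,*
$$
\dim_{\rm A}^\alpha G_f\le\dim_{\rm A}G_f<2=s(\alpha).
$$

Chrontsios-Garitsis [2] proved $\dim_{\rm A}G_f<2$ for Weierstrass and Takagi functions, by discarding intervals in a way related to the last step below. The density step uses the Faber–Schauder description of Hölder functions [4] and the standard device of making every coefficient large (compare [9]).

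*Proof.* The first inequality is immediate from the definitions. For a dyadic interval $I=[a,b]\subset[0,1]$, put
$$
d_I(f)=f\Big(\frac{a+b}2\Big)-\frac{f(a)+f(b)}2 .
$$
Let $V$ be the set of $f\in C^\omega$ with $\inf_I|d_I(f)|/|I|^\alpha>0$. It is open because $d_I$ is linear and $|d_I(g)|\le[g]_\omega|I|^\alpha$ for all $g$.

To see that $V$ is dense, let $\Lambda_I$ be the symmetric tent of height $1$ supported on $I$. Then $d_I(\Lambda_I)=1$, and $d_J(\Lambda_I)=0$ for dyadic $J\ne I$. Given $f$, choose signs $\sigma_I=\pm1$ with $\sigma_Id_I(f)\ge0$, and set $g=\sum_I\sigma_I|I|^\alpha\Lambda_I$. The series converges uniformly when summed by generations, and
$$
|g(x)-g(y)|\le2\sum_{n\ge0}2^{-n\alpha}\min\{2^n|x-y|,1\}\le C_\alpha|x-y|^\alpha .
$$
So $g\in C^\omega$. Also $|d_I(f+\varepsilon g)|\ge\varepsilon|I|^\alpha$ for all $I$. Thus $f+\varepsilon g\in V$ for every $\varepsilon>0$.

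Now let $f\in V$, with $|d_I(f)|\ge c|I|^\alpha$ for all $I$ and some $c>0$. Fix a power of two $M\ge2$ with $[f]_\omega M^{-\alpha}\le c/4$. Fix $\ell_0\in(0,1]$ such that $c\ell^\alpha/4>\ell$ for $0<\ell\le\ell_0$.

Take a closed dyadic square $I\times J$ of side $\ell\le\ell_0$ with $I\subset[0,1]$, and let $y\in J$. Since $|d_I(f)|\le2\max_I|f-y|$, some $x\in I$ has $|f(x)-y|\ge c\ell^\alpha/2$. On a dyadic subinterval $I'\subset I$ of length $\ell/M$ containing $x$, we then have $|f-y|\ge c\ell^\alpha/4>\ell$. So $G_f$ misses $I'\times J$, and meets at most $M^2-M$ of the $M^2$ dyadic subsquares of side $\ell/M$.

By iteration, $G_f\cap(I\times J)$ is covered by $(M^2-M)^n$ squares of side $\ell M^{-n}$. For $R\le1$, each set $G_f\cap(p+[-R,R]^2)$ is covered by such dyadic squares $I\times J$ of side at most $\min\{R,\ell_0\}$, with their number bounded in terms of $\ell_0$ alone. Hence
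$$
\dim_{\rm A}G_f\le\frac{\log(M^2-M)}{\log M}<2 .\qquad∎
$$
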